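# A short proof of the weighted vertical Sato–Tate law for PGL(N)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou showed that the Satake parameters of Maass cusp forms for $\mathrm{SL}_N(\mathbb Z)$, weighted by $1/L(1,\mathrm{Ad})$, obey the Sato–Tate law. His proof rests on an orthogonality relation, which he takes from the Kuznetsov formula for $N\le3$ and assumes for $N\ge4$. We prove his theorem, with the same input, in one paragraph. We then give a direct proof that needs no orthogonality relation and works for every $N$, under a mild regularity condition on the cutoff. It uses no Kloosterman sums, no evaluation of Eisenstein coefficients and no lower bounds for $L$-functions.

## 1. Results

Fix $N\ge2$ and a prime $p$. Let $\mathfrak a=\{x\in\mathbb R^N:\sum x_i=0\}$, with the standard bilinear form. Put
$$\operatorname{gap}(x)=\min_i(x_i-x_{i+1}),\qquad \mathfrak a^+=\{\operatorname{gap}\ge0\},\qquad d=\tfrac12(N-1)(N+2).$$

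Let $\mathcal B$ be the basis of Hecke–Maass cusp forms for $\mathrm{SL}_N(\mathbb Z)$. Each $\phi\in\mathcal B$ has:

- Fourier coefficients $A_\phi(m)$, with $A_\phi(1,\dots,1)=1$;
- a Langlands parameter $\nu_\phi\in\mathfrak a_{\mathbb C}$ (Zhou's $\ell$), ordered so that $t_\phi=\operatorname{Im}\nu_\phi\in\mathfrak a^+$;
- a Satake parameter $X_\phi$ at $p$, in the space $\mathcal X$ of unordered complex $N$-tuples with product $1$.

Write $L_\phi=L(1,\phi,\mathrm{Ad})$. The Sato–Tate measure $\mu$ on $\mathcal X$ is the law of the eigenvalues of a Haar-random element of $\mathrm{SU}(N)$.

For weights $\omega_T(\phi)\ge0$ with finite positive sum, consider the statements
$$\lim_{T\to\infty}\frac{\sum_\phi f(X_\phi)\,\omega_T(\phi)}{\sum_\phi\omega_T(\phi)}=\int f\,d\mu\quad\text{for all continuous }f:\mathcal X\to\mathbb C,\tag{ST}$$
$$\lim_{T\to\infty}\frac{\sum_\phi A_\phi(m)\overline{A_\phi(n)}\,\omega_T(\phi)}{\sum_\phi\omega_T(\phi)}=\delta_{m,n}\quad\text{for all }m,n\in\mathbb Z_{>0}^{N-1}.\tag{O}$$
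Zhou's main theorem [Z, Theorem 1.2] deduces (ST) from (O) for $\omega_T(\phi)=h_T(\nu_\phi)/L_\phi$. His conditions on the cutoff $h_T$ imply:

**(H1)** $0\le h_T(\nu_\phi)\ll(1+|t_\phi|/T)^{-d-1}$, and $h_T(it)\gg1$ on a ball in $\mathfrak a^+$ of radius $\gg T$.

Our regularity condition is:

**(H2)** The functions $t\mapsto h_T(it)$ are uniformly equicontinuous on $\mathfrak a^+\setminus E_T$, for some sets $E_T$ whose unit neighbourhoods have volume $o(T^{N-1})$.

Both of Zhou's examples, the Gaussian and the sharp cutoff in the Laplace eigenvalue, satisfy (H1) and (H2).

**Theorem 1.** *Let $N\ge2$.*

*(a) For arbitrary weights, (O) implies (ST).*

*(b) If $h_T$ satisfies (H1) and (H2), then (ST) and (O) hold unconditionally for $\omega_T(\phi)=h_T(\nu_\phi)/L_\phi$.*

Part (a) gives Zhou's theorem from his own input, with no condition on $h_T$. Part (b) removes that input. It follows from a local law. Put $\beta(t)=\prod_{i<j}(1+|t_i-t_j|)$.

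**Theorem 2.** *There is $C_N>0$ such that, for every fixed cube $\Omega\subset\mathfrak a$ and continuous $f:\mathcal X\to\mathbb C$,*
$$\frac1{\beta(t)}\sum_{t_\phi\in t+\Omega}\frac{f(X_\phi)}{L_\phi}\longrightarrow C_N\operatorname{vol}(\Omega)\int f\,d\mu\qquad\text{as }\operatorname{gap}(t)\to\infty.\tag{1}$$
*Moreover, for all $t\in\mathfrak a$,*
$$\sum_{|t_\phi-t|\le1}L_\phi^{-1}\ll\beta(t).\tag{2}$$

*Remark.* One should not expect (b) without some condition like (H2). Suppose that the $\nu_\phi$ are pairwise distinct, as is expected. Double the Gaussian at those $\nu_\phi$ for which $\operatorname{Re}\operatorname{tr}X_\phi>0$. This preserves Zhou's size conditions, but by (b) it destroys (ST) for $f=\operatorname{Re}\operatorname{tr}$.

### Previous work

For particular cutoffs, (O) is due to Bruggeman [Br] for $N=2$, and to Goldfeld–Kontorovich [GK] and Blomer [Bl] for $N=3$. Blomer–Buttcane–Raulf [BBR] proved (ST) for $N=3$ independently of Zhou. For $N=3$ and large cubes, [Bl, Theorem 1] gives the order of magnitude of the sum in (1) with $f=1$.

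Goldfeld–Stade–Woodbury treated $N=4$ in [GSW1]. In [GSW2] they treat general $N$, for the coefficients of the standard $L$-function and special cutoffs. Their main theorem assumes temperedness at infinity and, for $N>5$, two further conjectures. One of these is a lower bound for Rankin–Selberg $L$-functions, needed to control the Eisenstein series.

Jana [J] proved analogues of (O) and (ST) for all $N$, but for a different family. It is ordered by analytic conductor, and it either includes the continuous spectrum or has a fixed supercuspidal component. Matz–Templier [MT] solved the unweighted problem, whose limit measure is different.

### What is new

The proof of (a) is Zhou's character argument reduced to its core. It drops his tensor product computations and his use of the Jacquet–Shalika bound.

The main simplification is the proof of (b). The spectral-aspect proofs above compute and estimate the Kloosterman and Eisenstein terms of the Kuznetsov formula. Here neither is computed.

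1. Poincaré series supported high in the cusp are exactly orthogonal, so no Kloosterman terms arise.
2. At high frequency their Whittaker transforms become Fourier transforms. The spectral measure therefore tends to Lebesgue measure times $\mu$.
3. In the limit, the Eisenstein spectrum lies in a closed null set, so it disappears by positivity.

Our test functions are those of [Bl]. Removing Kloosterman terms by a support condition also occurs in [J]. Step 3 uses the constraint on Eisenstein parameters exploited by Lindenstrauss–Venkatesh [LV].

To my knowledge, Theorems 1(b) and 2 are new for general $N$. The method gives no rate of convergence, whereas [Bl, GK, GSW1, GSW2] give power savings.

## 2. Proof of Theorem 1(a)

Let $\lambda$ run over integer vectors with $\lambda_1\ge\dots\ge\lambda_N=0$, and let $s_\lambda$ be the Schur polynomial. The $s_\lambda$ are the irreducible characters of $\mathrm{SU}(N)$, so $\int s_\lambda\,d\mu=\delta_{\lambda,0}$. Shintani's formula [Sh] says that
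$$A_\phi(p^{\lambda_{N-1}-\lambda_N},\dots,p^{\lambda_1-\lambda_2})=s_\lambda(X_\phi).$$

*Proof of (a).* The elementary symmetric function $e_k(X_\phi)$ is the eigenvalue of a bounded Hecke operator whose adjoint has eigenvalue $e_{N-k}(X_\phi)$. So, for large $C$, the compact set
$$Y=\{X\in\mathcal X:\ |e_k(X)|\le C,\ \ \overline{e_k(X)}=e_{N-k}(X)\ \text{ for }0<k<N\}$$
contains every $X_\phi$ and the support of $\mu$. The $s_\lambda$ span the algebra of symmetric polynomials on $\mathcal X$. On $Y$ this algebra separates points and is closed under conjugation. By Stone–Weierstrass,
$$\text{the }s_\lambda\text{ span a dense subspace of }C(Y).\tag{3}$$
Now (O) with $n=(1,\dots,1)$ gives (ST) for $f=s_\lambda$. Since (ST) concerns probability measures on $Y$, (3) extends it to every $f$. ∎

## 3. Standard facts

Let $G=\mathrm{SL}_N(\mathbb R)$ and $K=\mathrm{SO}(N)$, and let $U$ be the upper unipotent group. Let $\alpha_1,\dots,\alpha_{N-1}$ be the simple roots and $\rho$ the half-sum of the positive roots. Write $g=ue^xk$ with $x\in\mathfrak a$, and use the Haar measure $e^{-2\langle\rho,x\rangle}du\,dx\,dk$ with $\operatorname{vol}K=1$. Functions on $\mathfrak a$ are extended to $\mathbb R^N$ by orthogonal projection. We use four classical facts.

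**(F1) Spectral decomposition** (Langlands; see [MW]). For $P,P'\in C_c^\infty(\mathrm{SL}_N(\mathbb Z)\backslash G/K)$,
$$\langle P,P'\rangle=\int\langle P,\phi\rangle\langle\phi,P'\rangle\,d\phi.$$
Here $d\phi$ is a positive measure on a set of automorphic joint eigenfunctions, which we call the *spectrum*. It consists of $\mathcal B$, with masses $\|\phi\|^{-2}$, and of Eisenstein series and their residues.

By unitarity, $X_\phi\in Y$, $\operatorname{Re}\nu_\phi$ is bounded, and $-\overline{\nu_\phi}$ is a permutation of $\nu_\phi$. In particular, $\nu_\phi=it_\phi$ whenever $\operatorname{gap}(t_\phi)>0$.

A non-cuspidal $\phi$ has the parameters of a representation induced from cuspidal data on a proper Levi subgroup. The central character of the first block is unramified at all primes, so it equals $|\cdot|^s$ for some $s$. The Satake parameters of that block thus have product $p^{-s}$, and the Langlands parameters of the other blocks have sum $-s$. Hence
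$$\prod_{j\in J}X_{\phi,j}=\prod_{j\in J'}p^{\nu_{\phi,j}}\quad\text{for some nonempty }J,J'\subsetneq\{1,\dots,N\}.\tag{4}$$

**(F2) Fourier coefficients** (multiplicity one, and [Sh]; see also [G]). Let $e^{\langle\rho,x\rangle}W_\nu(x)$ be the completed Jacquet–Whittaker function at $e^x$. Put $\psi_\lambda(u)=\exp(2\pi i\sum_j p^{\lambda_j-\lambda_{j+1}}u_{j,j+1})$. For each $\phi$ in the spectrum there is $c_\phi\in\mathbb C$ such that, for all $\lambda$,
$$\int_{U(\mathbb Z)\backslash U}\phi(ue^x)\overline{\psi_\lambda(u)}\,du=c_\phi\,s_\lambda(X_\phi)\,e^{\langle\rho,x\rangle}W_{\nu_\phi}(x+\lambda\log p).$$
We scale cusp forms so that $c_\phi=1$. We need no information about the other $c_\phi$.

**(F3) The Whittaker series** (Hashizume [H, Theorem 7.8]). The function $W_\nu(x)$ is entire in $\nu$ and real-analytic in $x$. With $\Gamma_{\mathbb R}(s)=\pi^{-s/2}\Gamma(s/2)$,
$$W_\nu(x)=\sum_{w\in S_N}\gamma(w\nu)\,e^{\langle w\nu,x\rangle}\sum_\xi a_\xi(w\nu)e^{2\langle\xi,x\rangle},\qquad\gamma(\nu)=\prod_{i<j}\Gamma_{\mathbb R}(\nu_j-\nu_i).\tag{5}$$
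Here $\xi$ runs over $\sum_i\mathbb Z_{\ge0}\alpha_i$. The coefficients vanish outside this set, $a_0=1$, and
$$\langle\xi,\xi+\nu\rangle\,a_\xi(\nu)=2\pi^2\sum_i a_{\xi-\alpha_i}(\nu).\tag{6}$$
Formula (5) holds when $\nu_i-\nu_j\notin2\mathbb Z$ for $i\ne j$ and $\langle\xi,\xi+w\nu\rangle\ne0$ for all $w$ and all $\xi\ne0$. For $N=2$ it is the power series of the $K$-Bessel function.

**(F4) Norms.** For large $\operatorname{Re}s$, Stade's formula [St] evaluates the Rankin–Selberg integral of $W_\nu W_{-\nu}$ as a nonzero constant times $\prod_{i,j}\Gamma_{\mathbb R}(s+\nu_i-\nu_j)/\Gamma_{\mathbb R}(Ns)$. In particular, $W_\nu$ is never identically zero. With Rankin–Selberg unfolding it gives, for $\phi\in\mathcal B$ and $\nu=\nu_\phi$,
$$\|\phi\|^2=c_NL_\phi\prod_{i\ne j}\Gamma\Big(\frac{1+\nu_i-\nu_j}2\Big),$$
where $c_N>0$ (see [GSW2, §1.1]). For cusp forms we also have $|\operatorname{Re}\nu_i|\le\frac12-\frac1{N^2+1}$, by Luo–Rudnick–Sarnak [LRS]. (For odd forms, apply their bound after twisting by an odd Dirichlet character.)

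## 4. An exact identity

Put
$$B(t)=\prod_{i<j}2\sqrt\pi\,(1+|t_i-t_j|)^{-1/2}e^{-\pi|t_i-t_j|/4}.$$
By Stirling's formula, $|\gamma(it)|\sim B(t)$ as $\operatorname{gap}(t)\to\infty$. For $\chi\in C_c^\infty(\mathfrak a)$ and $t\in\mathfrak a$, define a transform and a positive measure on the spectrum by
$$I_\chi(\nu,t)=\frac1{B(\operatorname{Im}\nu)}\int_{\mathfrak a} W_\nu(x)\chi(x)e^{-i\langle t,x\rangle}dx,\qquad d\sigma(\phi)=\kappa^{-1}|c_\phi|^2B(t_\phi)^2\,d\phi.$$
Here $\kappa$ is the order of the centre of $\mathrm{SL}_N(\mathbb Z)$.

**Lemma 3.** *If $\chi$ is supported in $\{\operatorname{gap}>\lambda_1\log p\}$, then for every $t$,*
$$\int|I_\chi(\nu_\phi,t)|^2\,s_\lambda(X_\phi)\,d\sigma(\phi)=\delta_{\lambda,0}\|\chi\|_2^2.$$

*Proof.* Put $F(x)=\overline{\chi(x)}e^{i\langle t,x\rangle}$ and
$$f_\lambda(ue^xk)=\psi_\lambda(u)e^{\langle\rho,x\rangle}F(x+\lambda\log p),\qquad P_\lambda(g)=\sum_{\eta\in U(\mathbb Z)\backslash\mathrm{SL}_N(\mathbb Z)}f_\lambda(\eta g).$$
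Unfolding and (F2) give $\langle\phi,P_\lambda\rangle=c_\phi s_\lambda(X_\phi)B(t_\phi)I_\chi(\nu_\phi,t)$. By (F1), the integral in the lemma is $\kappa^{-1}\langle P_0,P_\lambda\rangle$.

Both $f_0$ and $f_\lambda$ are supported in $D=\{ue^xk:\operatorname{gap}(x)>0\}$. Let $g=ue^xk\in D$. If the first nonzero entry of $v\in\mathbb Z^N$ is the $i$-th, then $|vg|\ge e^{x_i}$. So the shortest nonzero vectors of the lattice $\mathbb Z^Ng$ are $\pm$ the last row of $g$.

If also $\eta g\in D$, the last row of $\eta$ is therefore $(0,\dots,0,\pm1)$. Projecting orthogonally to the shortest vector and repeating, we see that $\eta$ is upper triangular.

After unfolding $P_\lambda$ in $\langle P_0,P_\lambda\rangle$, only the terms $\eta=\operatorname{diag}(\pm1,\dots,\pm1)$ of $P_0$ remain. The integral over $U(\mathbb Z)\backslash U$ vanishes unless $\lambda=0$ and $\eta$ is central. Each central $\eta$ then contributes $\|\chi\|_2^2$. ∎

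## 5. The transform at high frequency

Write $\hat\chi(z)=\int\chi(x)e^{i\langle z,x\rangle}dx$.

**Lemma 4.** *Fix $\chi\in C_c^\infty(\mathfrak a)$ and $R>0$. For $t\in\mathfrak a^+$:*

*(i) $I_\chi(\nu_\phi,t)\ll(1+|t_\phi-t|)^{-N}$, uniformly over the spectrum;*

*(ii) $|I_\chi(i(t+z),t)|\to|\hat\chi(z)|$ as $\operatorname{gap}(t)\to\infty$, locally uniformly in $z\in\mathfrak a$;*

*(iii) $\sigma\{\phi:|t_\phi-t|\le R\}\ll1$.*

*Proof.* It suffices to verify each assertion along some subsequence of any given sequence.

Call a sequence $\tau_n\in\mathfrak a^+$ *standard* if each $\langle\alpha_i,\tau_n\rangle$ is identically zero or tends to infinity, and each $\langle\xi,w\tau_n\rangle$ converges in $[-\infty,\infty]$. By a diagonal argument, every sequence in $\mathfrak a^+$ has a subsequence at bounded distance from a standard one.

Fix a standard sequence. Its equal coordinates divide $\{1,\dots,N\}$ into blocks. Write $\nu=i\tau_n+z$ with $z\in\mathfrak a_{\mathbb C}$. Let $\gamma_n(z)$ be the product of those factors of $\gamma(\nu)$ whose two indices lie in different blocks. The function
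$$\Phi_n(z,t)=\frac1{\gamma_n(z)}\int W_\nu(x)\chi(x)e^{-i\langle t,x\rangle}dx$$
is entire in $z$.

Let $W_z^\flat(x)=e^{\langle z',x\rangle}\prod_bW_{z^b}(x^b)$ be the product of the Whittaker functions of the blocks. Here $z^b,x^b$ are the trace-zero parts on the block $b$, $z'=z-\sum_b z^b$, and $W=1$ for a block of size one. We claim that, as $n\to\infty$ and locally uniformly in $z$,
$$\Phi_n(z,t)\ll(1+|\tau_n-t|)^{-N}\quad(t\in\mathfrak a^+),\qquad\Phi_n(z,\tau_n)\to\int W_z^\flat\,\chi.\tag{7}$$

*Proof of (7).* Consider the complex hyperplanes $z_i-z_j\in2\mathbb Z$ for $i\ne j$, and $\langle\xi,\xi+wz\rangle=-i\lim_n\langle\xi,w\tau_n\rangle$ whenever $\xi\neq0$ and the limit is finite. They form a locally finite family. Every point is the centre of a circle, in a complex line, that misses them, and nearby translates of this circle miss them too. By the maximum principle, it suffices to prove (7) on compact sets that miss the hyperplanes.

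On such a set, $|\langle\xi,\xi+w\nu\rangle|\gg|\xi|^2$ for large $n$. For large $\xi$ this follows from the real part, and for the finitely many others from the choice of hyperplanes. Thus (6) gives $|a_\xi(w\nu)|\le C^k/k!^2$ when $\xi$ is a sum of $k$ simple roots. So the inner series in (5), and each of its $x$-derivatives, is uniformly bounded on the support of $\chi$.

If $w$ reverses the order of $i<j$, then $\tau_{n,i}-\tau_{n,j}\le2|w\tau_n-\tau_n|$. Hence Stirling's formula gives
$$\gamma(w\nu)/\gamma_n(z)\ll(1+|w\tau_n-\tau_n|)^{O(1)}.$$
Since $\tau_n,t\in\mathfrak a^+$, we have $|\tau_n-t|\le|w\tau_n-t|$, and therefore $|w\tau_n-\tau_n|\le2|w\tau_n-t|$. Repeated integration by parts now shows that the term $w$ of (5) contributes $O((1+|w\tau_n-t|)^{-N})$ to $\Phi_n(z,t)$. This proves the bound in (7).

For $t=\tau_n$, it also shows that the term $w$ tends to zero unless $w$ preserves each block. For such $w$, (6) shows that $a_\xi(w\nu)\to0$ if $\langle\xi,\tau_n\rangle\to\infty$. For the other $\xi$, (6) does not involve $n$, and it is solved by the product of the coefficients of the blocks. What remains is the product of the expansions (5) of the blocks. This proves (7).

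*Deduction of the lemma.* Suppose $\nu_\phi=i\tau_n+z$ with $z$ bounded and $n$ large. The symmetry $\nu\mapsto-\bar\nu$ preserves imaginary parts, so $\operatorname{Re}z$ sums to zero on each block. The powers involving $\operatorname{Re}z$ in Stirling's formula therefore cancel, and $|\gamma_n(z)|\asymp B(t_\phi)$. Thus
$$|I_\chi(\nu_\phi,t)|\asymp|\Phi_n(z,t)|.\tag{8}$$
Assertion (i) follows from (7) and (8), with $\tau_n$ chosen at bounded distance from the given sequence of $t_\phi$.

For (ii), take $\tau_n$ to be a subsequence of the given sequence of $t$. All blocks have size one, so $W_{iz}^\flat(x)=e^{i\langle z,x\rangle}$ and $|\gamma_n(iz)|\sim B(\tau_n+z)$. Now apply (7).

For (iii), take $\tau_n$ at bounded distance from the given sequence of $t$. The relevant $z$ lie in a fixed compact set. Each $W_z^\flat$ is real-analytic and not identically zero, so $\int W_z^\flat\chi\ne0$ for some $\chi$ supported in $\{\operatorname{gap}>0\}$. By compactness, (7) and (8), finitely many such $\chi$ satisfy $\sum_\chi|I_\chi(\nu_\phi,\tau_n)|^2\gg1$ on the set being measured, for large $n$. Lemma 3 with $\lambda=0$ bounds its measure. ∎

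## 6. Proof of Theorem 2

Let $\operatorname{gap}(t_n)\to\infty$. Let $\sigma_n$ be the image of $\sigma$ under $\phi\mapsto(t_\phi-t_n,X_\phi)\in\mathfrak a\times Y$.

**The whole spectrum.** By Lemma 4(iii), every subsequence of $\sigma_n$ has a vaguely convergent subsequence. Let $\sigma_\infty$ be its limit. Take $t=t_n$ in Lemma 3 and let $n\to\infty$. Parts (i) and (iii) of Lemma 4 make the tails uniformly small. On bounded sets we eventually have $\nu_\phi=it_\phi$, so part (ii) applies. We obtain
$$\int|\hat\chi(z)|^2s_\lambda(X)\,d\sigma_\infty(z,X)=\delta_{\lambda,0}\|\chi\|_2^2.$$
Translating $\chi$ changes neither side, so this holds for every $\chi\in C_c^\infty(\mathfrak a)$.

By Plancherel's theorem, $\sigma_*=(2\pi)^{1-N}dz\otimes\mu$ satisfies the same identity. Polarize, and pair $\chi$ with its translates. This shows that the finite measures $|\hat\chi|^2\sigma_\infty$ and $|\hat\chi|^2\sigma_*$ agree on all functions $e^{i\langle z,a\rangle}s_\lambda(X)$ with $a\in\mathfrak a$. By Fourier uniqueness and (3), they are equal. Since $\chi$ is arbitrary, $\sigma_\infty=\sigma_*$. Hence $\sigma_n\to\sigma_*$ vaguely.

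**Removing the Eisenstein series.** Let $\sigma'$ be a subsequential limit of the non-cuspidal parts of $\sigma_n$. By positivity, $\sigma'\le\sigma_*$. Pass to a further subsequence so that $p^{it_{n,j}}\to\theta_j$ for each $j$. By (4), $\sigma'$ is supported on the closed set of $(z,X)$ with
$$\prod_{j\in J}X_j=\prod_{j\in J'}\theta_jp^{iz_j}\quad\text{for some nonempty proper }J,J'.$$
For fixed $z$, this requires one of finitely many nontrivial characters of the torus of $\mathrm{SU}(N)$ to take one of finitely many values. That event has $\mu$-measure zero. So the closed set is $\sigma_*$-null, and $\sigma'=0$. Thus the cuspidal parts of $\sigma_n$ converge vaguely to $\sigma_*$.

**The cuspidal weights.** By (F4) and $\Gamma(\frac{1+s}2)\Gamma(\frac{1-s}2)=\pi/\cos\frac{\pi s}2$, each $\phi\in\mathcal B$ has mass
$$\sigma(\{\phi\})=\frac{b(\nu_\phi)}{\beta(t_\phi)L_\phi},\qquad b(\nu)=c_N'\prod_{i<j}e^{-\frac\pi2|\operatorname{Im}(\nu_i-\nu_j)|}\Big|\cos\frac{\pi(\nu_i-\nu_j)}2\Big|,$$
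with $c_N'>0$. For $t_\phi\in t_n+\Omega$, the factor $b(\nu_\phi)$ tends uniformly to a positive constant, and $\beta(t_\phi)\sim\beta(t_n)$. Since the boundary of $\Omega$ is null, (1) follows.

The bound on $\operatorname{Re}\nu_\phi$ in (F4) gives $b(\nu_\phi)\gg1$ for all $\phi\in\mathcal B$. So Lemma 4(iii) gives (2). ∎

## 7. Proof of Theorem 1(b)

The ball in (H1) contains $\gg T^{N-1}$ disjoint unit cubes on which $\operatorname{gap}\gg T$. Hence $\sum\omega_T(\phi)\gg T^d$ by (1). For (ST) it therefore suffices to show that $\sum f(X_\phi)\omega_T(\phi)=o(T^d)$ when $\int f\,d\mu=0$. Note that $f$ is bounded on $Y$.

By (2), $\sum_{|t_\phi|\le r}L_\phi^{-1}\ll r^d$ for $r\ge1$. Fix $R\ge1$ and $\varepsilon>0$. By (H1) and dyadic summation, the forms with $|t_\phi|>RT$ have total weight $O(T^d/R)$.

Cover $\mathfrak a^+\cap\{|t|\le RT\}$ by disjoint translates of a fixed small half-open cube. By (H2), we may choose it so that $h_T(it)$ varies by at most $\varepsilon$ on each translate contained in $\mathfrak a^+\setminus E_T$. Only $o(T^{N-1})$ of the cubes meet $E_T$ or $\{\operatorname{gap}\le\sqrt T\}$. By (2), they contribute $o(T^d)$.

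On each remaining cube, replace $h_T$ by one of its values there. The total error is $O(\varepsilon R^dT^d)$. By (1), each such cube then contributes $o(T^{N(N-1)/2})$, uniformly, and there are $O(T^{N-1})$ of them. Therefore
$$\limsup_{T\to\infty}\,T^{-d}\Big|\sum_\phi f(X_\phi)\omega_T(\phi)\Big|\ll R^{-1}+\varepsilon R^d.$$
Letting $\varepsilon\to0$ and then $R\to\infty$ proves (ST).

For (O), let $S$ be a finite set of primes containing $p$ and all primes dividing the entries of $m$ and $n$. Formula (F2) is multiplicative: it holds with $p^\lambda$ and $s_\lambda(X_\phi)$ replaced by $\prod_{q\in S}q^{\lambda(q)}$ and $\prod_{q\in S}s_{\lambda(q)}(X_\phi(q))$. The argument above then applies unchanged to $\prod_{q\in S}Y_q$ and $\mu^{\otimes S}$, using (4) only at $p$. So the Satake parameters at the primes of $S$ are jointly equidistributed. Since $A_\phi(m)\overline{A_\phi(n)}$ is a product over $q\in S$ of functions $s_{\lambda(q)}\overline{s_{\lambda'(q)}}$, orthogonality of the characters of $\mathrm{SU}(N)$ gives (O). ∎
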